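\documentclass[10pt,paper=a4,headings=small,english]{scrartcl}
\setkomafont{sectioning}{\rmfamily\bfseries}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fin}{\mathrm{fin}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Wh}{Wh}
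\DeclareMathOperator{\Tran}{Tran}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tp}{top}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\large Genericity and strong multiplicity one\\ for paramodular forms of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the paramodular representations in the discrete automorphic spectrum of the split group $\SO(2n+1)$, for every $n$ and every number field. The cuspidal ones that are not CAP are generic at all finite places and satisfy multiplicity one and strong multiplicity one. For the others we find the obstruction to strong multiplicity one. Over $\IQ$ this property fails for paramodular cusp forms whenever $n\geq4$. For $n=3$ and discrete series at infinity it is equivalent to Lehmer's non-vanishing conjecture for all eigenforms of level one. The main step is a classification of the paramodular members of every $p$-adic Arthur packet.
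\end{abstract}

\section{Introduction}
An elliptic newform is determined by almost all of its Hecke eigenvalues. The groups $\Gamma_0(N)$ in $\PGL(2)\cong\SO(3)$ and the paramodular groups in $\PGSp(4)\cong\SO(5)$ are the first two members of a family of level groups in $\SO(2n+1)$, introduced by Brumer and Gross \cite{Gr}. One may therefore ask, in every rank, whether paramodular automorphic representations are locally generic and whether they are determined by almost all of their local components.

R\"osner and Weissauer \cite{RW} answered this for $n=2$ over $\IQ$, assuming odd level, discrete series at infinity and a non-vanishing hypothesis for $L$-values. Over $\IQ$ a paramodular representation of $\GSp(4)$ has trivial central character after a twist, so their setting is a special case of ours. We impose no condition on the rank, the field, the level or the archimedean components, and we include the CAP and residual representations.

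\begin{theorem}\label{thm:intro}
Let $F$ be a number field and let $\Pi$ be a paramodular irreducible representation in the discrete spectrum of $\SO(2n+1,\IA_F)$, with Arthur parameter $\psi=\boxplus_i\tau_i[b_i]$.
\begin{enumerate}
\item[i)] If $\Pi$ is cuspidal and not CAP, then $\Pi$ is generic at every finite place and occurs with multiplicity one, and $\Pi_\fin$ is determined by almost all of its local components.
\item[ii)] In general, every $\tau_i$ with $b_i>1$ is unramified at all finite places. Let $\cE(\psi)$ be the set of pairs of a finite place $v$ and a sign $\pm1$ which has positive even multiplicity in the Satake parameter of $\boxplus_{b_i\text{ even}}\tau_i$ at $v$. The paramodular finite parts in the packet of $\psi$ correspond bijectively to the finite subsets of $\cE(\psi)$. They are distinguished by their local standard $L$-factors.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:global} gives the Langlands data and the multiplicity formula for all these representations. The set $\cE(\psi)$ is empty for $F=\IQ$ and $n\leq2$, but not in general. In Theorem~\ref{thm:counter} we construct infinite families of weakly equivalent paramodular \emph{cuspidal} representations with a common archimedean component, over $\IQ$ for every $n\geq4$ and over $\IQ(\sqrt3)$ for $n=2$. For $n=3$ over $\IQ$, with discrete series at infinity, strong multiplicity one holds if and only if no cuspidal eigenform for $\SL(2,\IZ)$ has a vanishing Hecke eigenvalue $a_p$ (Theorem~\ref{thm:lehmer}).

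The closest earlier results concern $n=2$. Radziwi\l\l\ and Yang \cite{RY} proved the non-vanishing needed in \cite{RW}. Schmidt \cite{S1}, \cite{S2} obtained strong multiplicity one for paramodular Siegel cusp forms and treated the CAP packets, by combining Arthur's classification with the local tables of Roberts and Schmidt \cite{RS}. We follow his global strategy. For general $n$, paramodular vectors were studied by Tsai \cite{Ts} and Cheng \cite{C1}, \cite{C2}, mainly in generic representations, and by Anandavardhanan \cite{An} in theta lifts from $\mathrm{Mp}(2)$.

In place of tables we use a polynomial $Z(\pi)$ with non-negative coefficients, which is non-zero exactly for paramodular $\pi$ and is multiplicative under endoscopic transfer. Its construction builds on the mirabolic method of \cite{RS} and on Tsai's restriction to $\SO(2n)$. The idea that non-generic paramodular representations are detected by poles of local $L$-factors is taken from \cite{RW}. The use of Jacquet modules in twisted character identities goes back to M\oe glin and Waldspurger \cite{MW1}.

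We rely on Arthur's classification \cite{Ar}, whose remaining prerequisites are supplied by the preprints \cite{AGIKMS} and \cite{HD}. We do not determine minimal levels. For CAP and residual representations whose infinitesimal character is not regular integral, we only reduce multiplicity one to the same question for archimedean packets.

\section{Preliminaries}\label{sec:prelim}
Let $G_n$ be the special orthogonal group of the form $x_0^2+\sum_{i=1}^nx_ix_{-i}$ in the basis $e_1,\dots,e_n,e_0,e_{-n},\dots,e_{-1}$. The stabilizer of $e_0$ is the split group $H_n=\SO(2n)$. Let $F$ be a number field with integers $\fo$. For a non-zero ideal $\fa\subseteq\fo$ put
\[
L(\fa)=\fa e_0\oplus\bigoplus_{i=1}^n(\fo e_i\oplus\fa e_{-i}),\qquad L^\sharp(\fa)=L(\fa)+\tfrac12\fo e_0 .
\]
The paramodular group $K(\fa)\subseteq G_n(\IA_\fin)$ consists of the elements that preserve the completion of $L(\fa)$ and act trivially on $L^\sharp(\fa)/L(\fa)$; compare \cite{Gr}, \cite[\S3]{C1}. The same definition applies over a $p$-adic field. A representation is \emph{paramodular} if it has a non-zero vector fixed by some $K(\fa)$. Automorphic representations are \emph{weakly equivalent} if almost all of their local components agree. A cuspidal representation is \emph{CAP} if it is weakly equivalent to a constituent of a representation induced from cuspidal data on a proper Levi subgroup.

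\subsection{Local packets}
Let $k$ be a finite extension of $\IQ_p$, where $p=2$ is allowed. Let $\nu$ be its absolute value and $\xi$ the unramified character of order two. The exponent $\Re\chi$ of a character is defined by $|\chi|=\nu^{\Re\chi}$. We write $\times$ and $\rtimes$ for normalized parabolic induction. Jacquet modules are normalized unless we speak of coinvariants. The dimension of the space of Whittaker functionals extends to a linear form $\Wh$ on virtual representations. It is multiplicative under $\times$ and $\rtimes$ by Rodier's theorem.

For a virtual representation $\pi$ of $G_n(k)$, let $\chi\otimes\Jac_\chi\pi$ be the $\chi$-part of its Jacquet module for $\GL(1)\times G_{n-1}$. For a virtual representation $\tau$ of $\GL(N,k)$, let $\chi\otimes l_\chi\tau$ and $r_\chi\tau\otimes\chi^{-1}$ be the corresponding parts of the Jacquet modules of type $(1,N-1)$ and $(N-1,1)$. Every $l_\chi$ commutes with every $r_{\chi'}$. By the geometric lemma, these operators are derivations for $\times$, and
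\begin{equation}\label{eq:leibniz}
\Jac_\chi(\tau\rtimes\pi)=(l_\chi\tau+r_\chi\tau)\rtimes\pi+\tau\rtimes\Jac_\chi\pi .
\end{equation}

A segment $\Delta=[\rho\nu^x,\rho\nu^y]$, with $y-x\in\IZ_{\geq0}$, has bottom $\rho\nu^x$ and top $\tp\Delta=\rho\nu^y$. It defines the essentially square-integrable representation $\delta(\Delta)\subseteq\rho\nu^y\times\dots\times\rho\nu^x$. We view an $L$-parameter $\phi$ of $G_n$ as a multiset of segments. We write $\phi\geq\phi'$ if $\phi$ arises from $\phi'$ by repeatedly replacing two linked segments by their union and intersection.

An Arthur parameter is a $2n$-dimensional symplectic representation $\psi$ of $W_k\times\SL(2)\times\SL(2)$ with irreducible summands $\rho\nu^\beta\boxtimes S_a\boxtimes S_b$, where $\rho$ is bounded, $-\frac12<\beta<\frac12$ and $\dim S_a=a$. We abbreviate $\chi[b]=\chi\boxtimes S_1\boxtimes S_b$. The parameter has \emph{good parity} if all its irreducible summands are symplectic. Let $\phi_\psi$ be the associated $L$-parameter and $\pi_\psi$ the corresponding product of Speh representations of $\GL(2n,k)$. Let $A_\psi$ be the component group of the centralizer of $\psi$ in $\Sp(2n,\IC)$ modulo $\pm1$, and let $s_\psi=\psi(1,1,-1)$. Each member $\pi$ of the packet $\Pi_\psi$ carries a character $\langle\cdot,\pi\rangle$ of $A_\psi$. We use the following known results.

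\begin{enumerate}
\item[(A1)] The irreducible representations of $G_n(k)$ are the socles $J(\phi,\eta)$ of the standard modules $I(\phi,\eta)$, written with increasing negative exponents. Here $\eta$ is a character of $A_\phi$. For bounded $\phi$, the representation $J(\phi,\eta)$ is generic if and only if $\eta=1$. See \cite[Thm.\,1.5.1, Prop.\,8.3.2]{Ar}, \cite{At}.

\item[(A2)] The sums $\Sigma(\phi)=\sum_\eta I(\phi,\eta)$ span the stable virtual representations. Twisted transfer is the injective linear map $\tw$ sending $\Sigma(\phi)$ to the Whittaker-normalized twisted character of the standard module of $\GL(2n,k)$ with parameter $\phi$. It commutes with parabolic induction. The operator $\Jac_\chi$ preserves stability and corresponds under $\tw$ to the twisted form of $l_\chi r_\chi$. See \cite[\S2.2]{Ar}, \cite{MW1}, \cite[\S6, App.\,C]{Xu}.

\item[(A3)] For $\psi$ of good parity there is a stable $\Sigma_\psi=\Sigma(\phi_\psi)+\sum_{\phi>\phi_\psi}c_\phi\Sigma(\phi)$ such that $\tw\Sigma_\psi$ is a twisted character of $\pi_\psi$. If $s$ centralizes $\psi$, satisfies $s^2=1$ and has eigenspaces $\psi_\pm$, then
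\[
\sum_{\pi\in\Pi_\psi}\langle ss_\psi,\pi\rangle\,\pi=\Tran(\Sigma_{\psi_+},\Sigma_{\psi_-}).
\]
The endoscopic transfer $\Tran$ is bilinear and sends $(\Sigma(\phi_+),\Sigma(\phi_-))$ to $\sum_\eta\eta(1\oplus-1)I(\phi_+\oplus\phi_-,\eta)$. See \cite[Thm.\,2.2.1 and \S2.2]{Ar}.

\item[(A4)] (M\oe glin) The packet $\Pi_\psi$ is multiplicity free \cite{Mo}. Write $\psi=\psi_1\oplus\psi_0\oplus\psi_1^\vee$, where $\psi_0$ collects the symplectic irreducible summands. Then $\pi\mapsto\pi_{\psi_1}\rtimes\pi$ is a bijection $\Pi_{\psi_0}\to\Pi_\psi$ of sets of irreducible representations, compatible with the characters; see \cite[\S2.2]{HLLZ}. It adds $\phi_{\psi_1}\oplus\phi_{\psi_1}^\vee$ to the $L$-parameter \cite[\S4]{Ta}.

\item[(A5)] If $J(\phi,\eta)\in\Pi_\psi$, then $\phi\geq\phi_\psi$. This is the main theorem of \cite{HLLZ}.
\end{enumerate}

\subsection{The discrete spectrum}
A global parameter is a formal sum $\psi=\boxplus_i\tau_i[b_i]$ of distinct pairs with $\sum n_ib_i=2n$. Here $\tau_i$ is a self-dual cuspidal representation of $\GL(n_i,\IA_F)$, symplectic for odd $b_i$ and orthogonal for even $b_i$. The group $A_\psi$ is generated by commuting involutions $s_i$ subject to $\prod s_i=1$, and it maps to every $A_{\psi_v}$. By \cite[Thm.\,1.5.2]{Ar}, the discrete spectrum is the sum, over all $\psi$, of those members $\otimes_v\Pi_v$ of the restricted product of the packets $\Pi_{\psi_v}$ for which
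\begin{equation}\label{eq:amf}
\prod_v\langle\cdot,\Pi_v\rangle=\varepsilon_\psi,\qquad\text{where}\quad
\varepsilon_\psi(s_i)=\prod_{j\neq i}\varepsilon(\tfrac12,\tau_i\times\tau_j)^{\min(b_i,b_j)} .
\end{equation}
For this form of $\varepsilon_\psi$ see \cite[\S8.3]{CL}. The archimedean packets are counted as multisets. Two discrete representations are weakly equivalent exactly if they have the same parameter. A discrete representation with tempered archimedean component is cuspidal \cite{Wa}.

\section{Poles of local standard factors}
In this section and the next, $G=G_n(k)$ and $H=H_n(k)$, and $\fp=\varpi\fo$ is the maximal ideal in the integers of $k$. The first lemma is essentially due to Tsai \cite{Ts}.

\begin{lemma}\label{lem:hyper}
A smooth representation of $G$ is paramodular if and only if it has a non-zero vector fixed by a hyperspecial subgroup of $H$.
\end{lemma}
\begin{proof}
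Let $H(m)\subseteq H$ be the stabilizer of $\Lambda_m=\bigoplus_i(\fo e_i\oplus\fp^me_{-i})$. The hyperspecial subgroups form one orbit under $\GSO(2n,k)$, so each is $H$-conjugate to some $H(m)$ with $m\geq0$. One implication follows from $H(m)\subseteq K(\fp^m)$.

For the other, conjugate $K(\fp^{m+2j})$ by the element $e_{\pm i}\mapsto\varpi^{\pm j}e_{\pm i}$ of $H$. Every element $g$ of the resulting group $K_j$ satisfies
\[
ge_0-e_0\in\fp^j\Lambda_m\oplus\fp^{m+2j}e_0,\qquad g\Lambda_m\subseteq\Lambda_m\oplus\fp^{m+j}e_0 .
\]
So a sequence $g_j\in K_j$ is bounded and has all its limit points in $H(m)$. Hence the open stabilizer of an $H(m)$-fixed vector contains $K_j$ for large $j$.
\end{proof}

We say that an unramified character $\chi=(\chi_1,\dots,\chi_n)$ of the diagonal torus \emph{occurs} in a smooth representation of $H$ or of $\GL(n,k)$ if it is a subquotient of the Jacquet module for the upper triangular Borel subgroup.

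\begin{lemma}\label{lem:occurs}
A smooth representation $\pi$ of $G$ is paramodular if and only if some unramified $\chi$ with $\Re\chi_1\leq\dots\leq\Re\chi_n\leq0$ occurs in $\pi|_H$.
\end{lemma}
\begin{proof}
We first note that a character $\chi$ which occurs in $\pi|_H$ occurs in an irreducible subquotient. Indeed, the unramified part of the Jacquet module is the space of Iwahori-fixed vectors, viewed as a module over Bernstein's commutative subalgebra of the Iwahori--Hecke algebra. So $\chi$ lies in the support of a finitely generated Hecke submodule $V$. The Hecke algebra is finite over its center. If $\mathfrak m$ is the maximal ideal of the center below $\chi$, then by Nakayama's lemma $\chi$ lies in the support of the finite-dimensional module $V/\mathfrak mV$, and hence in that of a simple subquotient.

Next, an irreducible representation of $H$ has hyperspecial invariants if and only if an antidominant unramified character occurs in it, that is, if and only if it embeds in an antidominant unramified principal series. To see this, extend such a principal series to an unramified one of $\GSO(2n,k)$. This group has connected center, so the socle of the extension is irreducible and spherical \cite[\S2]{Ka}. Since $k^\times H$ is normal of finite index, this is also the socle for $H$. Its irreducible $H$-summands are conjugate under $\GSO(2n,k)$. They are therefore exactly the constituents with hyperspecial invariants. Finally, every irreducible representation with hyperspecial invariants is a constituent of such a principal series.

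Antidominance for $H$ means $\Re\chi_1\leq\dots\leq\Re\chi_{n-1}\leq-|\Re\chi_n|$. The element of $G$ that interchanges $e_{\pm n}$ and negates $e_0$ normalizes $H$ and its Borel subgroup, and it inverts $\chi_n$. So we may require $\Re\chi_n\leq0$. Now apply Lemma~\ref{lem:hyper}.
\end{proof}

Let $\cX$ be the set of unramified characters of $k^\times$ with exponent at most $-\frac12$. These are the characters whose Tate factor has a pole in $\Re(s)\geq\frac12$. Fix a total order on $\cX$ along which the exponent is non-decreasing. Take a variable $X_\chi$ for each $\chi\in\cX$, and put $X_\rho=0$ for every other cuspidal representation $\rho$ of a general linear group.

For a monomial $m=X_{\chi_1}\cdots X_{\chi_r}$ with $\chi_1\leq\dots\leq\chi_r$, put $\Jac_m=\Jac_{\chi_r}\circ\dots\circ\Jac_{\chi_1}$, and define $l_m$ and $r_m$ in the same way. Let $m!$ be the product of the factorials of the multiplicities of the variables in $m$. For virtual representations $\pi$ of $G$ and $\tau$ of $\GL(N,k)$ define
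\[
Z(\pi)=\sum_m\Wh(\Jac_m\pi)\,\frac{m}{m!},\qquad
z(\tau)=\sum_{m,m'}\Wh(l_mr_{m'}\tau)\,\frac{m\otimes m'}{m!\,m'!}.
\]
Let $\bar z(\tau)$ be the image of $z(\tau)$ under $m\otimes m'\mapsto mm'$. For true representations these polynomials have non-negative coefficients. Inequalities between polynomials are meant coefficientwise.

\begin{proposition}\label{prop:criterion}
A representation $\pi$ of $G$ of finite length is paramodular if and only if $Z(\pi)\neq0$.
\end{proposition}
\begin{proof}
Let $P=\GL(n)\ltimes N$ be the stabilizer of $\langle e_1,\dots,e_n\rangle$, and let $N_0=N\cap H$. Then $N_0$ is the unipotent radical of $P\cap H$, and $P/N_0$ is the mirabolic subgroup of $\GL(n+1,k)$. Let $U_r\subseteq\GL(n+1,k)$ be the unipotent radical of type $(r,1,\dots,1)$, with the character $\theta_r$ that is non-trivial on exactly the last $n-r$ simple roots. By \cite[\S5]{BZ}, the coinvariants $\pi_{N_0}$ have a filtration whose pieces, for $0\leq r\leq n$, are the unnormalized compact inductions from $\GL(r)U_r$ of the coinvariants $(\pi_{N_0})_{U_r,\theta_r}$.

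Let $W_r$ be the representation of $\GL(r,k)$ obtained from the Jacquet module of $\pi$ for $\GL(r)\times G_{n-r}$ by taking Whittaker coinvariants in the second factor. The modulus character of this parabolic subgroup is $|\det|^{2n-r}$, so $(\pi_{N_0})_{U_r,\theta_r}=\nu^{n-r/2}W_r$. The restriction of the $r$-th piece to $\GL(n,k)$ is thus $\nu^{n/2}W_r\times\Gamma_{n-r}$. Here $\Gamma_{n-r}$ is the Gelfand--Graev representation of $\GL(n-r,k)$, which is invariant under twists. The modulus character of $P\cap H$ is $|\det|^{n-1}$. Hence the Jacquet module of $\pi|_H$ for $\GL(n)$ is filtered by
\[
\nu^{1/2}W_r\times\Gamma_{n-r},\qquad0\leq r\leq n .
\]
Every unramified character occurs in $\Gamma_{n-r}$, because principal series have Whittaker functionals. By the geometric lemma, $(\chi_1,\dots,\chi_n)$ occurs in $\pi|_H$ if and only if, for some $r$, a subsequence of length $r$ occurs in $\nu^{1/2}W_r$.

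If $\pi$ is paramodular, Lemma~\ref{lem:occurs} now gives a sequence in $\cX$ with non-decreasing exponents that occurs in some $W_r$. The operators $\Jac_\chi$ with equal exponents commute, so $Z(\pi)\neq0$. Conversely, if the ordered monomial $X_{\chi_1}\cdots X_{\chi_r}$ appears in $Z(\pi)$, then $(\chi_1\nu^{1/2},\dots,\chi_r\nu^{1/2},1,\dots,1)$ occurs in $\pi|_H$, and Lemma~\ref{lem:occurs} applies again.
\end{proof}

\begin{lemma}\label{lem:mult}
Put $Y(\phi)=\prod_{\Delta\in\phi}(1+X_{\tp\Delta})$. Then
\begin{enumerate}
\item[i)] $z(\tau\times\tau')=z(\tau)z(\tau')$ and $Z(\tau\rtimes\pi)=\bar z(\tau)Z(\pi)$,
\item[ii)] $Z(I(\phi,1))=Y(\phi)$, and $Z(I(\phi,\eta))=0$ for $\eta\neq1$,
\item[iii)] $Z(\Tran(\Sigma_+,\Sigma_-))=Z(\Sigma_+)Z(\Sigma_-)$ for stable $\Sigma_\pm$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:leibniz}, the Leibniz rule for divided powers and the multiplicativity of $\Wh$.

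On $\delta(\Delta)$, the operator $l_\chi$ deletes the top of $\Delta$ if that is $\chi$, and is zero otherwise. The new top has smaller exponent, so $l_m$ cannot delete two elements. The same holds for $r_m$ and the bottom. Moreover $\tp\Delta$ and $\tp\Delta^\vee$ cannot both lie in $\cX$. Therefore
\begin{equation}\label{eq:segment}
z(\delta(\Delta))=(1+X_{\tp\Delta})\otimes(1+X_{\tp\Delta^\vee}).
\end{equation}
For tempered $\pi$, Casselman's criterion gives $\Jac_\chi\pi=0$ for all $\chi\in\cX$, so $Z(\pi)=\Wh(\pi)$. With (A1) and i) this proves ii). Since $Y(\phi_+\oplus\phi_-)=Y(\phi_+)Y(\phi_-)$, assertion iii) follows from ii) and the formula for $\Tran$ in (A3).
\end{proof}

Since $L(s,\phi)=\prod_{\Delta\in\phi}L(s,\tp\Delta)$, we obtain a counterpart in every rank of the pole criterion in \cite[\S3]{RW}.

\begin{corollary}\label{cor:pole}
Generic irreducible representations are paramodular. If $\pi=J(\phi,\eta)$ is paramodular, then $\eta=1$ and $Z(\pi)\leq Y(\phi)$. If moreover $\pi$ is not generic, then $L(s,\phi)$ has a pole in $\Re(s)\geq\frac12$.
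\end{corollary}
\begin{proof}
The constant term of $Z(\pi)$ is $\Wh(\pi)$, and $0\leq Z(\pi)\leq Z(I(\phi,\eta))$.
\end{proof}

\section{Paramodular members of local packets}
We say that $\psi$ has \emph{paramodular shape} if every irreducible summand with $b>1$ is of the form $\chi[b]$ with an unramified character $\chi$. For $\chi\in\{1,\xi\}$ let $d_\chi$ be the number of summands $\chi[b]$ with even $b$, counted with multiplicity. Put
\[
E(\psi)=\{\chi\in\{1,\xi\}: d_\chi\text{ is even and positive}\}.
\]
For $s$ centralizing $\psi$, let $\eta_\chi(s)$ be the product of the determinants of $s$ on the multiplicity spaces of the $\chi[b]$ with even $b$. The products $\eta_T=\prod_{\chi\in T}\eta_\chi$ for $T\subseteq E(\psi)$ are pairwise distinct characters of $A_\psi$, and they are trivial on $s_\psi$.

A \emph{$\chi$-merge} replaces one copy of $\chi\nu^{-1/2}\oplus\chi\nu^{1/2}$ in an $L$-parameter by $\chi\boxtimes S_2$. Let $\phi_{\psi,T}$ arise from $\phi_\psi$ by one $\chi$-merge for each $\chi\in T$.

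\begin{theorem}\label{thm:local}
The packet $\Pi_\psi$ has a paramodular member if and only if $\psi$ has paramodular shape. In that case its paramodular members are exactly
\[
\pi_{\psi,T}=J(\phi_{\psi,T},1),\qquad T\subseteq E(\psi),
\]
and $\langle\cdot,\pi_{\psi,T}\rangle=\eta_T$. In particular their number is one, two or four.
\end{theorem}

For $n=2$ compare \cite{S1}, \cite{S2}. For instance, $\psi=1[2]\oplus1[2]$ gives the two representations of types VId and VIc in \cite{RS}. The proof needs three preparations.

\begin{lemma}\label{lem:speh}
Let $u$ be the Speh representation attached to $\rho\nu^\beta\boxtimes S_a\boxtimes S_b$. If $b=1$, then $z(u)=1$. If $b>1$, then $z(u)\neq0$ if and only if $a=1$ and $\rho$ is an unramified character. For $\chi[b]$ with $\chi\in\{1,\xi\}$ and even $b$,
\[
z(u)=(M_{\chi,b}\otimes M_{\chi,b})(x_\chi\otimes x_\chi+x_\chi\otimes1+1\otimes x_\chi),
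\]
where $x_\chi=X_{\chi\nu^{-1/2}}$ and $M_{\chi,b}=\prod_{j=2}^{b/2}X_{\chi\nu^{1/2-j}}$.
\end{lemma}
\begin{proof}
The case $b=1$ follows from \eqref{eq:segment}, because $|\beta|<\frac12$. Let $b>1$. The Langlands data of $u$ form a ladder of $b$ segments of length $a$. By \cite{KL}, $l_\chi$ sends a ladder representation to zero or to the ladder obtained by deleting a top $\chi$. Likewise $r_\chi$ deletes a bottom $\chi^{-1}$. As in the proof of Lemma~\ref{lem:mult}, $l_mr_{m'}$ deletes at most one element from each segment. If $\rho$ is not an unramified character, nothing can be deleted, and $z(u)=\Wh(u)=0$.

Suppose $a\geq2$. Two consecutive segments have exponents $[x,y]$ and $[x+1,y+1]$ with $y\geq x+1$. After the deletions they are non-empty and still part of a ladder. They can become unlinked only if $y=x+1$, the first loses its top and the second loses its bottom. This would need $y\leq-\frac12$ and $x+1\geq\frac12$, which is impossible. So $l_mr_{m'}u$ is never generic.

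In the remaining case $u$ is a character $\chi\circ\det$, with Jacquet module $\chi\nu^{(1-b)/2}\otimes\dots\otimes\chi\nu^{(b-1)/2}$. A term of $z(u)$ deletes factors of exponent $\leq-\frac12$ from the left and factors of exponent $\geq\frac12$ from the right, so that at most one factor remains. This is always possible. For unitary $\chi$ and even $b$, what remains is nothing, $\chi\nu^{1/2}$ or $\chi\nu^{-1/2}$.
\end{proof}

If $\psi$ has good parity and paramodular shape, then
\begin{equation}\label{eq:shape}
\psi=\phi_{\mathrm t}\oplus\bigoplus_j\chi_j[b_j],\qquad\chi_j\in\{1,\xi\},\quad b_j\text{ even},
\end{equation}
with a bounded $L$-parameter $\phi_{\mathrm t}$. Put $M=\prod_jM_{\chi_j,b_j}$ and $d=(d_1,d_\xi)$. Let $\psi^\flat$ be the parameter obtained by replacing every $b_j$ by $2$. For $i=(i_1,i_\xi)$ with $0\leq i\leq d$, let $\phi_i$ arise from $\phi_\psi$ by $d_\chi-i_\chi$ merges for each $\chi$, and write $x^i=x_1^{i_1}x_\xi^{i_\xi}$. The monomials of $Y(\phi_i)$ are the divisors of $Mx^i$.

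\begin{lemma}\label{lem:merge}
Let $\psi$ be as in \eqref{eq:shape}. If $\phi\geq\phi_\psi$ is self-dual and $M$ divides a monomial of $Y(\phi)$, then $\phi=\phi_i$ for some $i$.
\end{lemma}
\begin{proof}
Consider a chain of operations from $\phi_\psi=\phi_d$ to $\phi$. An operation on overlapping segments preserves the multisets of tops and bottoms. An operation on adjacent disjoint segments deletes one top and one bottom. By assumption no top of exponent $\leq-\frac32$ is ever deleted. By self-duality no bottom of exponent $\geq\frac32$ is deleted either.

Each $\phi_i$ consists of segments centered at exponent $0$ and of singletons $\chi\nu^y$ with $y\in\frac12+\IZ$. Two centered segments are never linked. So a linked pair in $\phi_i$ involves a singleton, and the operation deletes a top $\chi\nu^y$ and a bottom $\chi\nu^{y+1}$ with $y\in\frac12+\IZ$. This forces $y=-\frac12$. Then both segments are singletons and the operation is a $\chi$-merge. The claim follows by induction along the chain.
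\end{proof}

\begin{proposition}\label{prop:stable}
Let $\psi$ have good parity. If $\psi$ does not have paramodular shape, then $Z(\Sigma_\psi)=0$. Otherwise
\[
Z(\Sigma_\psi)=M\,q_{d_1}(x_1)\,q_{d_\xi}(x_\xi),\qquad\text{where}\quad q_c(x)=x^{\lceil c/2\rceil}(x+2)^{\lfloor c/2\rfloor}.
\]
\end{proposition}
\begin{proof}
For stable $\Sigma$, the number $\Wh(\Sigma)$ is the trace of the twisting operator on the Whittaker coinvariants of $\tw\Sigma$, since both are $1$ on every $\Sigma(\phi)$. By (A2), a monomial $m$ can therefore appear in $Z(\Sigma_\psi)$ only if $l_mr_m\pi_\psi$ has a generic constituent, that is, only if $m\otimes m$ appears in $z(\pi_\psi)$. Lemma~\ref{lem:speh} now gives the first assertion.

For $\psi$ as in \eqref{eq:shape}, the same lemma shows that only monomials $Mx^i$ with $d/2\leq i\leq d$ appear. The coefficient of $Mx^d$ is $1$. Indeed, it is $1$ in $Y(\phi_\psi)$, and by Lemma~\ref{lem:merge} it is $0$ in $Y(\phi)$ for $\phi>\phi_\psi$. This proves the formula when $d_1,d_\xi\leq1$.

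In general write $\psi^\flat=\psi'\oplus\psi''\oplus\psi'$, where $\psi'$ consists of $\lfloor d_\chi/2\rfloor$ copies of $\chi[2]$ for each $\chi$. The operator $l_Mr_M$ cannot act on the tempered factor of $\pi_\psi$. So it has to shorten every $\chi_j[b_j]$ to $\chi_j[2]$, and $l_Mr_M\pi_\psi$ is a multiple of the irreducible representation $\pi_{\psi^\flat}=\pi_{\psi'}\times\pi_{\psi''}\times\pi_{\psi'}$. By (A2), $\Jac_M\Sigma_\psi$ is a scalar multiple of $\pi_{\psi'}\rtimes\Sigma_{\psi''}$. We have $\Jac_{Mx^i}=\Jac_{x^i}\circ\Jac_M$ and $(Mx^i)!=M!\,(x^i)!$. Hence $Z(\Sigma_\psi)$ is a scalar multiple of
\[
M\,\bar z(\pi_{\psi'})\,Z(\Sigma_{\psi''})=M\prod_\chi(x_\chi^2+2x_\chi)^{\lfloor d_\chi/2\rfloor}\,x_\chi^{\,d_\chi-2\lfloor d_\chi/2\rfloor}.
\]
The coefficient of $Mx^d$ shows that the scalar is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
In the notation of (A4), $Z(\pi_{\psi_1}\rtimes\pi)=\bar z(\pi_{\psi_1})Z(\pi)$. By Lemma~\ref{lem:speh}, the first factor is non-zero exactly if $\psi_1$ has paramodular shape. By (A4), Proposition~\ref{prop:criterion} and Corollary~\ref{cor:pole} we may thus assume that $\psi$ has good parity. Then (A3) and Lemma~\ref{lem:mult} give
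\begin{equation}\label{eq:char}
\sum_{\pi\in\Pi_\psi}\langle ss_\psi,\pi\rangle Z(\pi)=Z(\Sigma_{\psi_+})Z(\Sigma_{\psi_-}).
\end{equation}
If $\psi$ does not have paramodular shape, take $s=s_\psi$. The right side vanishes, so every $Z(\pi)$ vanishes by positivity. From now on let $\psi$ be as in \eqref{eq:shape}.

\emph{Step 1: Fourier inversion.} Put $p_c=q_c$ if $c$ is odd or zero, and $p_c=(x+1)q_{c-1}$ if $c$ is even and positive. Then $p_c$ has non-negative coefficients, degree $c$ and lowest monomial $x^{\lceil c/2\rceil}$. For $c=c_++c_-$ one has
\[
q_{c_+}q_{c_-}=\begin{cases}p_c+(-1)^{c_-}p_{c-1}&\text{if $c$ is even and positive,}\\ p_c&\text{otherwise.}\end{cases}
\]
Write $p_i=p_{i_1}(x_1)p_{i_\xi}(x_\xi)$, and let $d-T$ be $d$ with the entries at $\chi\in T$ lowered by one. The right side of \eqref{eq:char} equals $M\sum_{T\subseteq E(\psi)}\eta_T(s)p_{d-T}$. Every element of $A_\psi$ is represented by some $s$ with $s^2=1$, and $\eta_T(s_\psi)=1$. Therefore
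\begin{equation}\label{eq:isotypic}
\sum_{\langle\cdot,\pi\rangle=\eta_T}Z(\pi)=Mp_{d-T},
\end{equation}
and members with any other character are not paramodular.

\emph{Step 2: existence.} Put $\pi_i=J(\phi_i,1)$, and let $\pi_i^\flat$ be the analogous representation for $\psi^\flat$. By \eqref{eq:isotypic}, Corollary~\ref{cor:pole}, (A5) and Lemma~\ref{lem:merge}, every paramodular member is some $\pi_i$. Let $\mu_1\leq\dots\leq\mu_r$ be the characters in $M$. Induction in stages embeds $\pi_i$ in $\mu_1\times\dots\times\mu_r\rtimes\pi_i^\flat$. In the same way $\pi_i^\flat$ embeds in the representation induced from the characters in $x^i$ and a generic tempered representation. A product of $c$ equal characters is irreducible and has Jacquet module of length $c!$ for the torus. So Frobenius reciprocity gives
\begin{equation}\label{eq:lower}
Z(\pi_i)\geq MZ(\pi_i^\flat)\geq Mx^i .
\end{equation}
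Some member $\pi_i$ with character $\eta_T$ contributes the monomial $Mx^{d-T}$ to \eqref{eq:isotypic}. Then $i\geq d-T$ because $Z(\pi_i)\leq Y(\phi_i)$, and $i\leq d-T$ by \eqref{eq:lower} and \eqref{eq:isotypic}. Thus $\pi_{\psi,T}=\pi_{d-T}$ is a paramodular member with character $\eta_T$.

\emph{Step 3: if $\psi=\psi^\flat$, then $Z(\pi_d)=p_d$.} We use induction on $d_1+d_\xi$, for all $\phi_{\mathrm t}$ at once. For $i\neq d$ the parameter $\phi_i$ belongs to an Arthur parameter of the same kind with $d$ replaced by $i$. So $Z(\pi_i)=p_i$ by induction. Suppose such a $\pi_i$ is a member with trivial character. Then $p_i\leq p_d$, and comparison of the lowest monomials gives $\lceil i_\chi/2\rceil=\lceil d_\chi/2\rceil$ for both $\chi$. Hence $i=d-T$ for a non-empty $T\subseteq E(\psi)$. By Step 2, $\pi_i$ is also a member with character $\eta_T\neq1$. This contradicts (A4). So $\pi_d$ is the only non-zero term of \eqref{eq:isotypic} for $T=\emptyset$.

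\emph{Step 4: exhaustion.} For general $\psi$, Step 3 and \eqref{eq:lower} give $Z(\pi_{d-T})\geq Mp_{d-T}$. All other terms of \eqref{eq:isotypic} must therefore vanish.
\end{proof}

\section{Global genericity}
Let $F$ be any number field and $n\geq1$.

\begin{theorem}\label{thm:generic}
Let $\Pi$ be a cuspidal automorphic irreducible representation of $G_n(\IA_F)$ that is not CAP. At every finite place, $\Pi_v$ is paramodular if and only if it is generic. If $\Pi$ is paramodular, then $\Pi_\fin$ is the finite part of a globally generic cuspidal representation.
\end{theorem}
\begin{proof}
By automorphic descent \cite{GRS}, every sum of distinct symplectic cuspidal representations is the parameter of a globally generic cuspidal representation. Let $\psi=\boxplus\tau_i[b_i]$ be the parameter of $\Pi$. Suppose some $b_i>1$. Remove dual pairs from the multiset of all $\tau_i\nu^{(b_i+1)/2-j}$, $1\leq j\leq b_i$, until distinct symplectic representations remain, and apply descent to these. This gives cuspidal data on a proper Levi subgroup which exhibit $\Pi$ as CAP. So all $b_i$ equal $1$.

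Let $\Pi_{\mathrm{gen}}$ be a globally generic cuspidal representation with parameter $\psi$. For finite $v$ we have $E(\psi_v)=\emptyset$, so $\Pi_{\psi_v}$ has exactly one paramodular member by Theorem~\ref{thm:local}. By Corollary~\ref{cor:pole} this member is $\Pi_{\mathrm{gen},v}$.
\end{proof}

No form of the Ramanujan conjecture is needed here, since Theorem~\ref{thm:local} allows all exponents $|\beta|<\frac12$.

\subsection{CAP and residual representations}
Let $\psi=\boxplus\tau_i[b_i]$ be arbitrary. For a finite place $v$ and $\chi\in\{1,\xi\}$, let $m_i(v,\chi)$ be the multiplicity of $\chi$ as a summand of the parameter of $\tau_{i,v}$. For unramified $\tau_{i,v}$, this is the multiplicity of the Satake eigenvalue $\chi(\varpi_v)=\pm1$. Put
\[
\cE(\psi)=\Big\{(v,\chi):\sum_{b_i\text{ even}}m_i(v,\chi)\text{ is even and positive}\Big\}.
\]
Each $t=(v,\chi)\in\cE(\psi)$ defines a character of $A_\psi$ by
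\[
\eta_t(s_i)=(-1)^{(b_i-1)\,m_i(v,\chi)} .
\]
For a finite set $T\subseteq\cE(\psi)$ put $\eta_T=\prod_{t\in T}\eta_t$ and $T_v=\{\chi:(v,\chi)\in T\}$.

\begin{theorem}\label{thm:global}
If a paramodular discrete representation has parameter $\psi$, then every $\tau_i$ with $b_i>1$ is unramified at all finite places. Assume this condition. Then the paramodular part of the discrete spectrum with parameter $\psi$ is
\[
\bigoplus_{T}\ \bigoplus_{\Pi_\infty}\ \Pi_\infty\otimes\Pi_{\psi,T},\qquad\Pi_{\psi,T}=\bigotimes_{v<\infty}\pi_{\psi_v,T_v}.
\]
Here $T$ runs over the finite subsets of $\cE(\psi)$, and $\Pi_\infty$ runs over the members of $\prod_{v\mid\infty}\Pi_{\psi_v}$ whose character on $A_\psi$ is $\varepsilon_\psi\eta_T$.
\end{theorem}
\begin{proof}
The parameter $\psi_v$ has paramodular shape exactly if $\tau_{i,v}$ is unramified whenever $b_i>1$. In that case $E(\psi_v)$ is the fibre of $\cE(\psi)$ over $v$, and the local character $\eta_\chi$ pulls back to $\eta_{(v,\chi)}$. At places where $\psi_v$ is unramified, the spherical member is $\pi_{\psi_v,\emptyset}$. An irreducible admissible representation is paramodular if and only if all its finite components are. Now combine Theorem~\ref{thm:local} with \eqref{eq:amf}.
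\end{proof}

\section{Multiplicity one and strong multiplicity one}
The first statement follows from Arthur's formula and known properties of archimedean packets. We include it to complete the comparison with \cite{RW}.

\begin{theorem}[Multiplicity one]\label{thm:m1}
Let $\Pi$ be a paramodular discrete representation of $G_n(\IA_F)$. Suppose that $\Pi$ is cuspidal and not CAP, or that $\Pi_\infty$ has the infinitesimal character of a finite-dimensional algebraic representation. Then $\Pi$ occurs with multiplicity one.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:global} it suffices that the archimedean packets be multiplicity free. In the first case they consist of the standard modules of one $L$-parameter with exponents of absolute value less than $\frac12$. These are irreducible by the criterion of Speh and Vogan \cite{SV}, and hence distinct. In the second case, see \cite{AMR} for real places and \cite{MR} for complex places.
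\end{proof}

\begin{theorem}[Strong multiplicity one]\label{thm:sm1}
Let $\Pi$ and $\Pi'$ be weakly equivalent paramodular discrete representations of $G_n(\IA_F)$, with parameter $\psi$.
\begin{enumerate}
\item[i)] If $\sum_{b_i\text{ even}}n_i\leq1$, then $\Pi_\fin\cong\Pi'_\fin$. This applies if $\Pi$ is cuspidal and not CAP, and it always applies for $F=\IQ$ and $n\leq2$.
\item[ii)] If $L(s,\Pi_v)=L(s,\Pi'_v)$ at every finite place, then $\Pi_\fin\cong\Pi'_\fin$.
\item[iii)] Suppose the archimedean packets of $\psi$ are multiplicity free, as in Theorem~\ref{thm:m1}. Then $\Pi$ is the only paramodular discrete representation with parameter $\psi$ and archimedean component $\Pi_\infty$ if and only if the family $(\eta_t)_{t\in\cE(\psi)}$ is linearly independent over $\mathbb F_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case i) the set $\cE(\psi)$ is empty. Over $\IQ$, an orthogonal $\tau_i$ that is unramified at all primes has trivial central character. So it is trivial if $n_i=1$. The case $n_i=2$ is impossible, since $\tau_i$ would be symplectic. For $n\leq2$ this leaves room for at most one summand with even $b_i$, and it has $n_i=1$.

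Assertion ii) follows from
\[
L(s,\pi_{\psi_v,T_v})=L(s,\phi_{\psi_v})\prod_{\chi\in T_v}\big(1-\chi(\varpi_v)q_v^{1/2-s}\big),
\]
where $q_v$ is the order of the residue field. For iii) write $\Pi_\fin=\Pi_{\psi,T}$. By Theorem~\ref{thm:global}, $\Pi_\infty\otimes\Pi_{\psi,T'}$ is discrete if and only if $\eta_{T'}=\eta_T$.
\end{proof}

It remains to see that the obstruction in iii) matters for cusp forms. Let $f=\sum a_m(f)q^m$ be a normalized cuspidal eigenform for $\SL(2,\IZ)$. Its adjoint lift $\Ad f$ is an orthogonal cuspidal representation of $\GL(3,\IA_\IQ)$ with Satake eigenvalues $\alpha_p^2,1,\alpha_p^{-2}$. The eigenvalue $1$ has odd multiplicity, and $\alpha_p^2=-1$ means $a_p(f)=0$. Hence
\begin{equation}\label{eq:adjoint}
\cE(\Ad f[2])=\{(p,\xi):a_p(f)=0\}.
\end{equation}
By \cite{AMR}, the real packet of $\Ad f[2]$ is an Adams--Johnson packet. Its members are cohomologically induced from real forms of $\GL(2)\times\SO(3)$ in $\SO(4,3)$. One of these is the compact group $\mathrm U(2)\times\SO(3)$, so the packet contains a discrete series representation $\delta_f$.

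\begin{theorem}\label{thm:lehmer}
The following assertions are equivalent:
\begin{enumerate}
\item[i)] Any two weakly equivalent paramodular cuspidal representations of $\SO(7,\IA_\IQ)$ with the same discrete series component at infinity are isomorphic.
\item[ii)] $a_p(f)\neq0$ for every normalized cuspidal eigenform $f$ for $\SL(2,\IZ)$ and every prime $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\psi=\Ad f[2]$ the group $A_\psi$ is trivial. So $\delta_f\otimes\Pi_{\psi,T}$ is discrete for every finite $T\subseteq\cE(\psi)$, and it is cuspidal by \cite{Wa}. By \eqref{eq:adjoint}, i) implies ii).

Suppose i) fails for representations with parameter $\psi$. Then $\cE(\psi)\neq\emptyset$. As in the proof of Theorem~\ref{thm:sm1}, this leaves $\psi=1[2]\boxplus1[4]$ and $\psi=\tau[2]$ with $\tau$ on $\GL(3)$. The first has singular infinitesimal character and is excluded. In the second case $\tau$ is the adjoint lift of a cuspidal representation $\sigma$ of $\GL(2,\IA_\IQ)$ \cite{Ra}. Since $\tau_p$ is unramified, every $\sigma_p$ is a twist of an unramified representation. After a global twist, $\sigma$ has level one and trivial central character. The infinitesimal character $(w+\frac12,w-\frac12,\frac12)$ of $\psi$ is that of a discrete series, so we may take $w$ to be an integer $\geq2$. The unitary generic representation $\sigma_\infty$ has infinitesimal character $\pm w/2$ and is therefore in the discrete series. Thus $\tau=\Ad f$ for some $f$, and ii) fails by \eqref{eq:adjoint}.
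\end{proof}

\begin{theorem}\label{thm:counter}
In each of the following cases there are infinitely many non-isomorphic, weakly equivalent paramodular cuspidal representations of $G_n(\IA_F)$ with the same archimedean component:
\begin{enumerate}
\item[i)] $F=\IQ(\sqrt3)$ and $n=2$,
\item[ii)] $F=\IQ$ and any $n\geq4$.
\end{enumerate}
\end{theorem}
\begin{proof}
i) We use a packet of the kind constructed by Howe and Piatetski-Shapiro \cite{HPS}. The quadratic character $\omega$ of $F(\sqrt{-1})/F$ is unramified at all finite places and equals $\sgn$ at both real places. Let $\psi=1[2]\boxplus\omega[2]$, so that $A_\psi$ has order two. For each of the infinitely many finite places $v$ with $\omega_v=1$ we have $(v,1)\in\cE(\psi)$ and $\eta_{(v,1)}\neq1$. By Theorem~\ref{thm:global}, every member of the archimedean packet occurs with infinitely many paramodular finite parts. By \cite{Wa} it suffices to find a tempered member of the real packet.

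We recall why there is one. The character identity in (A3) also holds over $\IR$. Let $D$ be the discrete series of weight two of $\PGL(2,\IR)$. Every irreducible representation with non-zero coefficient in
\[
\Tran(1,\sgn)=\nu^{1/2}\times\sgn\,\nu^{1/2}\rtimes1-\nu^{1/2}\rtimes D-\sgn\,\nu^{1/2}\rtimes D+\pi^+-\pi^-
\]
is a member. Here $\{\pi^+,\pi^-\}$ is the tempered packet attached to $(D,D)$, and $\pi^-$ is the holomorphic limit of discrete series of scalar weight two. Its $\mathrm U(2)$-type $\det^2$ is trivial on the diagonal sign matrices of $\Sp(4,\IR)$. The inducing character of the first term is not. So $\pi^-$ does not occur in that term, and its coefficient is negative.

ii) Let $f$ be the eigenform of weight $12$, and put $\tau=\Ad f$ and $\psi_0=\tau[2]\boxplus1[2]$.

\emph{The archimedean component.} Let $\sigma=\delta_f\otimes\Pi_{\tau[2],\emptyset}$. This is a cuspidal representation of $G_3(\IA_\IQ)$, spherical at all primes. Consider the Eisenstein series for $\nu^s\rtimes\sigma$ with sections that are spherical at all primes. The intertwining operator in its constant term is the archimedean operator times the quotient of finite $L$-functions
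\[
\frac{L(s,\sigma)\,\zeta(2s)}{L(s+1,\sigma)\,\zeta(2s+1)}=\frac{L(s-\frac12,\tau)\,\zeta(2s)}{L(s+\frac32,\tau)\,\zeta(2s+1)} .
\]
The gamma factor $\Gamma_\IR(s+1)\Gamma_\IC(s+11)$ of $\tau$ is finite at $s=0$. So $L(0,\tau)\neq0$ by the functional equation and $L(1,\tau)\neq0$. The archimedean operator is holomorphic and non-zero at $s=\frac12$, because $\delta_f$ is tempered. Hence the Eisenstein series has a pole there. Its residues give a discrete representation with parameter $\psi_0$, whose real component is the socle of $\nu^{-1/2}\rtimes\delta_f$.

Twist this representation by an odd quadratic Dirichlet character composed with the spinor norm. The real parameter of $\tau$ is $\rho\oplus\sgn$ with $\rho$ irreducible of dimension two. Therefore $\psi_{0,\infty}=(\rho\oplus\sgn\oplus1)\boxtimes S_2$ is unchanged by the twist. So $\Pi_{\psi_{0,\infty}}$ contains the socle $J$ of $\sgn\,\nu^{-1/2}\rtimes\delta'$ for a discrete series $\delta'$.

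Choose distinct representations $g_1,\dots,g_{n-4}$ generated by Maass cusp forms for $\SL(2,\IZ)$. Their Laplace eigenvalues exceed $\frac14$, so their real parameters are $\mu_j\oplus\mu_j^{-1}$ with $\mu_j$ unitary and $\mu_j^2\neq1$. Put $\psi=\psi_0\boxplus g_1[1]\boxplus\dots\boxplus g_{n-4}[1]$. Let $\Pi_\infty$ be an irreducible summand of the unitary representation $\mu_1\times\dots\times\mu_{n-4}\rtimes J$. It lies in $\Pi_{\psi_\infty}$ by \cite[\S2.4]{Ar}. Since each $\mu_j\times\sgn\,\nu^{-1/2}$ is irreducible, $\Pi_\infty$ is the Langlands subrepresentation of $\sgn\,\nu^{-1/2}\rtimes\pi_{\mathrm t}$ for a tempered $\pi_{\mathrm t}$.

\emph{Automorphy.} Let $s_j\in A_\psi$ belong to $g_j$. All finite root numbers are $1$, so \eqref{eq:amf} gives $\varepsilon_\psi(s_j)=\mu_j(-1)^{3+1+2(n-5)}=1$. Also $\langle s_j,\Pi_\infty\rangle=1$, since $s_j$ maps to the identity component of the real centralizer. There is exactly one non-trivial character $\eta$ of $A_\psi$ that is trivial on all these $s_j$. For every prime $p$ we have $(p,1)\in\cE(\psi)$ and $\eta_{(p,1)}=\eta$. Hence $\Pi=\Pi_\infty\otimes\Pi_{\psi,T}$ is discrete for every finite set $T$ of such pairs whose cardinality has the appropriate parity.

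\emph{Cuspidality.} Suppose such a $\Pi$ is not cuspidal. A cuspidal constant term embeds it in a representation induced from cuspidal data $\kappa\nu^y\otimes\cdots$, with $\kappa$ unitary. Square-integrability forces $y<0$ \cite[I.4.11]{MW2}. Comparison with $\psi$, by the theorem of Jacquet and Shalika, gives $y=-\frac12$ and $\kappa\in\{1,\tau\}$. Thus $\Pi_\infty$ embeds in $\kappa_\infty\nu^{-1/2}\rtimes\pi'$ for an irreducible $\pi'$.

The Langlands exponent of $\Pi_\infty$ is $(-\frac12,0,\dots,0)$, and it bounds all exponents of $\Pi_\infty$ in the dominance order \cite[IV.4]{BW}, \cite[\S6]{HS}. So every embedding of $\Pi_\infty$ in a principal series $\chi_1\times\dots\times\chi_n\rtimes1$ satisfies
\[
\Re\chi_1+\dots+\Re\chi_r\geq-\tfrac12\qquad\text{for all }r .
\]
For $\kappa=\tau$ we would get the sum $-\frac32$ at $r=3$. Hence $\kappa=1$. The same inequalities then force $\pi'$ to be tempered. Uniqueness of Langlands data now gives $\sgn=1$, a contradiction.
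\end{proof}

\end{document}
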